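\documentclass[leqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathcal{T}}
\newcommand\F{\mathcal{F}}
\newcommand\G{\mathcal{G}}
\newcommand\M{\mathcal{M}}
\newcommand\Sc{\mathcal{S}}
\newcommand\NN{\mathbf{N}}
\newcommand\LL{\mathbf{L}}
\newcommand\eps{\varepsilon}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title[Singular integrals and Hardy spaces $H^p$]{Singular integral characterizations\\ of Hardy spaces $H^p$\\ for the rational Dunkl setting\\ and multidimensional Bessel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p\le1$. For any root system and any nonnegative multiplicity function, we prove that a system of smooth homogeneous multipliers controls the Dunkl $H^p$ quasi-norm if and only if it controls the classical one. It follows that the Janson--Uchiyama rank condition is necessary and sufficient for a system to characterize the Dunkl space $H^1$, which answers a question of Dziuba\'nski and Hejna. It also follows that the Riesz transforms of order at most $\ell$ characterize $H^p$ on $\R^n$ for $p>(n-1)/(n-1+\ell)$, whatever the multiplicities. An application to Bessel operators is given.
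\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The operators introduced by Dunkl \cite{Dunkl} deform the directional derivatives by reflection terms, and a large part of Euclidean harmonic analysis has been carried over to them. The basic facts used below can be found in \cite{dJ,Roesler}.

Let $R\subset\R^n$ be a root system, normalized by $|\alpha|^2=2$. Let $\G$ be the group generated by the reflections $\sigma_\alpha$, $\alpha\in R$, and let $k\ge0$ be a $\G$-invariant function on $R$. The Dunkl operators are
$$D_vf(x)=\partial_vf(x)+\sum_{\alpha\in R}\frac{k(\alpha)}2\langle\alpha,v\rangle\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle}\qquad(v\in\R^n).$$
They commute, and they are skew-symmetric with respect to the measure
$$d\mu(x)=w(x)\,dx,\qquad w(x)=\prod_{\alpha\in R}|\langle\alpha,x\rangle|^{k(\alpha)},$$
whose homogeneous dimension is $\NN=n+\sum_{\alpha\in R}k(\alpha)$. We write $D_j=D_{\mathbf e_j}$ for the canonical basis and $\LL=\sum_jD_j^2$. If $\mathbf E$ is the Dunkl kernel, then the Dunkl transform
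$$\F f(\xi)=\mathbf c_k^{-1}\int_{\R^n}f(x)\mathbf E(x,-i\xi)\,d\mu(x)$$
is an automorphism of the Schwartz class $\Sc$ and is unitary on $L^2(\mu)$. We put $\T_mf=\F^{-1}(m\F f)$, and denote by $\T^0_m$ the classical Fourier multiplier operator with the same symbol. The Poisson semigroup $P_t$ and the Riesz transforms $\mathcal R_j=D_j(-\LL)^{-1/2}$ have the symbols $e^{-t|\xi|}$ and $i\xi_j/|\xi|$.

Functions are identified with distributions by integration against $\mu$. Let $\mathcal A$ be the class of $f\in\Sc'$ such that $(1+|\xi|)^{-L}\F f\in L^1(\mu)$ for some $L$. It contains $L^q(\mu)$ for $1\le q\le2$, and every $\T_m$ with $m$ bounded acts on it. For $f\in\mathcal A$ the functions $P_tf$ are bounded and continuous.

For $0<p\le1$ the Hardy space $H^p_\LL$ is the completion of $\{f\in L^2(\mu):Sf\in L^p(\mu)\}$ in the quasi-norm $\|Sf\|_{L^p(\mu)}$, where
\begin{equation}\label{square}
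Sf(x)=\Big(\int_0^\infty\!\!\int_{|x-y|<t}|t^2\LL e^{t^2\LL}f(y)|^2\frac{d\mu(y)\,dt}{t\,\mu(B(x,t))}\Big)^{1/2}.
\end{equation}
These spaces were studied by Dziuba\'nski and Hejna-\L y\.zwa \cite{DHp,DHcw}, who realized them as spaces of distributions and found their atomic decompositions. We shall see that $H^p_\LL\subset\mathcal A$. For $k=0$ one obtains the classical space $H^p(\R^n)$. The space $H^1_\LL\subset L^1(\mu)$ is the one defined by the heat maximal function or by Coifman--Weiss atoms \cite{ABDH,ADH,DHatom}.

Dziuba\'nski \cite{Dz} proved, for $\G=\Z_2^n$, that $f\in L^1(\mu)$ belongs to $H^1_\LL$ exactly when all $\mathcal R_jf$ are integrable. Anker, Dziuba\'nski and Hejna \cite{ADH} extended this to all root systems. To describe the most general result known to us, call a \emph{system} a finite column vector $\theta$ of complex functions which are smooth on $\R^n\setminus\{0\}$ and homogeneous of degree zero. By theorems of Janson \cite{Janson} (necessity) and Uchiyama \cite{U1} (sufficiency), $\T^0_\theta$ characterizes $H^1(\R^n)$ if and only if
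\begin{equation}\label{rank}
\theta(\xi)\text{ and }\theta(-\xi)\text{ are linearly independent for every }\xi\ne0.
\end{equation}

\begin{theorem}[Dziuba\'nski--Hejna \cite{DHU}]\label{known}
Suppose that $\theta$ satisfies \eqref{rank} and that one of its entries is the constant $1$. Then $f\in L^1(\mu)$ belongs to $H^1_\LL$ if and only if $\T_\theta f\in L^1(\mu)$, and $\|f\|_{H^1_\LL}\sim\|\T_\theta f\|_{L^1(\mu)}$.
\end{theorem}

It is asked in \cite{DHU} whether \eqref{rank} is necessary in the Dunkl setting. For $p<1$, the results on conjugate functions that we know of concern $n=1$ and $p>(\NN-1)/\NN$; see \cite{MS,LiLiao,Hu}.

Our main result reduces the Dunkl problem to the Euclidean one, for every system and every exponent.

\begin{theorem}\label{main}
Let $0<p\le1$ and let $\theta$ be a system. The following two statements are equivalent:
\begin{align}
\|g\|_{H^p(\R^n)}&\le C\|\T^0_\theta g\|_{L^p(dx)}&&\text{for some $C$ and all }g\in H^p(\R^n)\cap L^2(dx);\label{I0}\\
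\|f\|_{H^p_\LL}&\le C\|\T_\theta f\|_{L^p(\mu)}&&\text{for some $C$ and all }f\in H^p_\LL\cap L^2(\mu).\label{Ik}
\end{align}
If they hold, then $f\in\mathcal A$ belongs to $H^p_\LL$ if and only if the supremum below is finite, and
\begin{equation}\label{char}
\|f\|_{H^p_\LL}\sim\sup_{t>0}\|P_t\T_\theta f\|_{L^p(\mu)}.
\end{equation}
\end{theorem}

The first consequence answers the question of \cite{DHU}. It also removes the constant entry from Theorem \ref{known} and extends that theorem below $p=1$.

\begin{theorem}\label{thmrank}
For a system $\theta$ the following are equivalent:
\begin{itemize}
\item[(i)] condition \eqref{rank} holds;
\item[(ii)] $H^1_\LL=\{f\in L^1(\mu):\T_\theta f\in L^1(\mu)\}$, and $\|f\|_{H^1_\LL}\sim\|\T_\theta f\|_{L^1(\mu)}$;
\item[(iii)] \eqref{Ik} holds for some $p\in(0,1]$;
\item[(iv)] there is $p_0<1$, depending only on $\theta$, such that \eqref{Ik} and \eqref{char} hold for $p_0<p\le1$.
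\end{itemize}
If one entry of $\theta$ is $1$, then the equality of sets in {\rm(ii)} already implies {\rm(i)}.
\end{theorem}

The second consequence is a Riesz transform characterization of $H^p_\LL$ for every $0<p\le1$. Write $\mathcal R^\beta=\mathcal R_1^{\beta_1}\cdots\mathcal R_n^{\beta_n}$.

\begin{theorem}\label{thmriesz}
Let $\ell\ge1$ be an integer and let $\frac{n-1}{n-1+\ell}<p\le1$. A distribution $f\in\mathcal A$ belongs to $H^p_\LL$ if and only if
$$\sup_{t>0}\sum_{0\le|\beta|\le\ell}\|P_t\mathcal R^\beta f\|_{L^p(\mu)}<\infty,$$
and this quantity is equivalent to $\|f\|_{H^p_\LL}$. If $f\in H^p_\LL\cap L^2(\mu)$, then also $\|f\|_{H^p_\LL}\sim\sum_{|\beta|\le\ell}\|\mathcal R^\beta f\|_{L^p(\mu)}$.
\end{theorem}

The range of $p$ involves $n$ and not $\NN$. For $n=1$, the function and its Hilbert transform suffice for all $0<p\le1$. This range cannot be reached by the method of \cite{Dz,ADH}, which needs a power $|F|^q$, $q<p$, of a conjugate harmonic system to be $(\partial_t^2+\LL)$-subharmonic. Indeed, put $r=|(t,x)|$. The conjugate system $F=(t,x)r^{-\NN-1}$ has $\G$-invariant length, and
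$$(\partial_t^2+\LL)|F|^q=q\NN(q\NN+1-\NN)\,r^{-q\NN-2},$$
which is negative for $q<(\NN-1)/\NN$.

Finally, consider on $(0,\infty)^n$, with the measure $\prod_jx_j^{2k_j}dx$, $k_j\ge0$, the Bessel operator $\mathbb L=\sum_j(\partial_j^2+2k_jx_j^{-1}\partial_j)$, realized as in \cite{Dz}. Let $\mathbb P_t=e^{-t\sqrt{-\mathbb L}}$ and $R_j=\partial_j(-\mathbb L)^{-1/2}$. Define $H^p_{\mathbb L}$ as above, using $\mathbb L$ and the balls of $(0,\infty)^n$ in \eqref{square}. The case $p=1$ of the next theorem is due to Dziuba\'nski \cite{Dz}.

\begin{theorem}\label{thmbessel}
Let $\frac{n-1}n<p\le1$. A square integrable function $f$ belongs to $H^p_{\mathbb L}$ if and only if
$$\sup_{t>0}\Big(\|\mathbb P_tf\|_{L^p}+\sum_{j=1}^n\|R_j\mathbb P_tf\|_{L^p}\Big)<\infty,$$
and this quantity is equivalent to $\|f\|_{H^p_{\mathbb L}}$.
\end{theorem}

The proof of Theorem \ref{main} follows a scheme familiar from elliptic equations: one freezes the coefficients and then removes the lower order term by compactness. At scales smaller than the distance to the walls, $\T_m$ is close to $\T_m^0$ (Section \ref{seckey}). This gives \eqref{Ik} up to an error term which lives at the scale of that distance (Section \ref{secwalls}). If the error term could not be dropped, a blow-up would produce a nonzero distribution in the range of $\T_\theta$ which is supported on the walls. Section \ref{secuniq} shows that no such distribution exists. Since the argument is indirect, it gives no explicit constant in \eqref{Ik}.

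\section{Littlewood--Paley decomposition}\label{secLP}

Put $d(x,y)=\min_{\sigma\in\G}|x-\sigma y|$ and $V(x,r)=\mu(B(x,r))$. Since $V(x,r)\sim r^n\prod_\alpha(|\langle\alpha,x\rangle|+r)^{k(\alpha)}$, we have, for $s\ge1$,
\begin{equation}\label{volume}
\begin{gathered}
V(x,sr)\lesssim s^\NN V(x,r),\qquad V(x,r)\lesssim(1+d(x,y)/r)^\NN V(y,r),\\
V(x,r)\gtrsim\max\{r^\NN,\ r^nw(x)\}.
\end{gathered}
\end{equation}
For $j\in\Z$ we write $\T_{m,j}=\T_{m(2^{-j}\cdot)}$. If $m\in\Sc$, then $\T_m$ acts on $\Sc'$, and its transpose is $\T_{\check m}$, where $\check m(\xi)=m(-\xi)$. We use the orbit version of Peetre's maximal function \cite{Peetre},
$$\M_{j,\lambda}u(x)=\sup_y|u(y)|(1+2^jd(x,y))^{-\lambda}.$$
It is $\G$-invariant and varies slowly:
\begin{equation}\label{slow}
\M_{j,\lambda}u(x)\le(1+2^jd(x,y))^\lambda\M_{j,\lambda}u(y).
\end{equation}
The two propositions of this section are of a standard kind; compare \cite{ADH,DHJFA,DHtr,DHp}. They are proved in the appendix. Let $e^{D_v}$ denote the unitary operator on $L^2(\mu)$ with the symbol $e^{i\langle v,\xi\rangle}$.

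\begin{proposition}\label{propkernel}
{\rm(a)} If $g\in C_c^\infty$, then $e^{D_v}g$ is smooth and supported in $\{x:d(x,\supp g)\le|v|\}$.

{\rm(b)} Let $m\in\Sc$. The kernel $K_m$ of $\T_m$ with respect to $\mu$ satisfies
\begin{equation}\label{kernel}
|\partial_x^\beta\partial_y^\gamma K_m(x,y)|\le C\,V(y,1)^{-1}(1+d(x,y))^{-L}
\end{equation}
for all $\beta,\gamma,L$, with $C$ bounded by a Schwartz seminorm of $m$. Consequently,
\begin{equation}\label{basic}
\M_{j,\lambda}(\partial^\beta\T_{m,j}u)\lesssim2^{j|\beta|}\M_{j,\lambda}u.
\end{equation}

{\rm(c)} If $u=\T_{m,j}u$ with $m\in\Sc$, and $\M_{j,\lambda}u$ is finite, then for $0<q\le1$
\begin{equation}\label{peetre}
\M_{j,\lambda}u(x)^q\le C_{m,\lambda}\int|u(y)|^q(1+2^jd(x,y))^{-\lambda q}\frac{d\mu(y)}{V(y,2^{-j})}.
\end{equation}
\end{proposition}

Fix a radial $\Phi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and put $\varphi=\Phi-\Phi(2\,\cdot)$. Fix a radial $\psi\in C_c^\infty(\{1/4<|\xi|<4\})$ equal to $1$ on $\supp\varphi$. Fix also $p\in(0,1]$ and $M>2\NN/p$. For $f\in\Sc'$ set
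$$f_j=\T_{\varphi,j}f,\qquad f_j^*=\M_{j,M}f_j,\qquad f_j^{**}=\M_{j,M+1}f_j.$$
Let $\Sc_0=\F^{-1}C_c^\infty(\R^n\setminus\{0\})$, and let $\Sc_0^0$ be the same class for the Fourier transform.

\begin{proposition}\label{propHp}
{\rm(a)} $H^p_\LL$ consists of those $f\in\mathcal A$ for which $(\sum_j|f_j|^2)^{1/2}\in L^p(\mu)$. The class $\Sc_0$ is dense in it, and
$$\|f\|_{H^p_\LL}\sim\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{L^p(\mu)}\sim\Big\|\Big(\sum_j(f_j^*)^2\Big)^{1/2}\Big\|_{L^p(\mu)}.$$

{\rm(b)} For $f\in\mathcal A$ we have $|\F f(\xi)|\lesssim|\xi|^{\NN(1/p-1)}\sup_j\|f_j\|_{L^p(\mu)}$.

{\rm(c)} If $|\partial^\beta m(\xi)|\le C_\beta|\xi|^{-|\beta|}$ for all $\beta$, then $\T_m$ is bounded on $H^p_\LL$, and $\|\T_mf\|_{L^p(\mu)}\lesssim\|f\|_{H^p_\LL}$ for $f\in H^p_\LL\cap L^2(\mu)$.
\end{proposition}

From now on the $H^p$ quasi-norm is the one given by $(\sum_j|f_j|^2)^{1/2}$. Both propositions include the classical case $R=\emptyset$. By Proposition \ref{propHp}, it suffices to verify \eqref{I0} on $\Sc_0^0$ and \eqref{Ik} on $\Sc_0$.

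\section{Key lemma}\label{seckey}

A \emph{parabolic subsystem} $R'$ is the intersection of $R$ with a linear subspace; it may be empty or equal to $R$. The objects attached to $(R',k|_{R'})$ on $\R^n$ are marked by a prime. Put
$$w''=w/w',\qquad\rho(y)=\min_{\alpha\in R\setminus R'}\dist(y,\alpha^\perp),\qquad\eps=\frac1{2\NN+2},$$
with $\rho=\infty$ if $R'=R$. The functions $w''$ and $\rho$ are $\G'$-invariant, and $d\le d'$.

\begin{lemma}\label{key}
For $m\in\Sc$ and all $\beta,L$ there is $C$ such that
\begin{equation}\label{keyest}
\big|\partial_x^\beta\big(K_m(x,y)w(y)-K'_m(x,y)w'(y)\big)\big|\le C(1+\rho(y))^{-\eps}(1+d(x,y))^{-L}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{kernel} and \eqref{volume} we may assume that $4\le\rho:=\rho(y)<\infty$. Then $w''\sim w''(y)$ and $|\nabla w''|\lesssim w''(y)$ on $B(y,1)$, so $V(y,1)\sim w''(y)V'(y,1)$. Also $w''(x)\lesssim(1+d'(x,y))^\NN w''(y)$ for all $x$. In this proof $\|\cdot\|$ is the norm of $L^2(\mu)$.

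Let $g\in C_c^\infty(B(y,1))$ and $u_s=e^{sD'_v}g$, $0\le s\le1$. The function $u_s$ has the same $L^2(\mu')$ norm as $g$, and it is supported where $d'(\cdot,y)\le1+|v|$. Hence $\|u_s\|\lesssim(1+|v|)^\NN\|g\|$.

Suppose that $1+|v|\le\rho/2$. Then $|\langle\alpha,x\rangle|\ge\rho/2$ for $x\in\supp u_s$ and $\alpha\in R\setminus R'$. The operator $D_v-D_v'$ consists of the reflection terms of these roots, and $\mu$ is $\G$-invariant. Thus $\|(D_v-D'_v)u_s\|\lesssim|v|\rho^{-1}\|u_s\|$. Duhamel's formula
$$e^{D'_v}g-e^{D_v}g=\int_0^1e^{(1-s)D_v}(D'_v-D_v)u_s\,ds$$
now gives
$$\|e^{D'_v}g-e^{D_v}g\|\lesssim\rho^{-1}(1+|v|)^{\NN+1}\|g\|.$$
If $1+|v|>\rho/2$, the same bound follows from the triangle inequality. Writing $m(\xi)=\int b(v)e^{i\langle v,\xi\rangle}dv$ with $b\in\Sc$, we obtain
\begin{equation}\label{L2comp}
\|\T_mg-\T'_mg\|\lesssim\rho^{-1}\|g\|.
\end{equation}

It remains to make this estimate pointwise. For $z\in B(y,1)$ let
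$$\Psi(x,z)=V'(y,1)\big(K_m(x,z)w''(z)-K'_m(x,z)\big).$$
By \eqref{kernel}, all $x$-derivatives of $\Psi$, as well as $\nabla_z\Psi$, are $O((1+d(x,y))^{-L})$ for every $L$. Let $0<s<1$. Take nonnegative bump functions $g_1$ on $B(x,s)$ and $g$ on $B(y,s)$ with $\int g_1\,d\mu=\int g\,d\mu'=1$ and
$$\|g_1\|^2\lesssim V(x,s)^{-1},\qquad\|g\|^2\lesssim w''(y)V'(y,s)^{-1}.$$
The number $V'(y,1)\int(\T_mg-\T'_mg)g_1\,d\mu$ is an average of $\Psi$ over $B(x,s)\times B(y,s)$. So \eqref{L2comp} and \eqref{volume} yield
$$|\Psi(x,y)|\lesssim s+\rho^{-1}s^{-\NN}(1+d(x,y))^\NN.$$
With $s=\rho^{-2\eps}$ this reads $|\Psi(x,y)|\lesssim\rho^{-2\eps}(1+d(x,y))^\NN$. Apply on $B(x,1)$ the interpolation inequality $\|\partial^\beta h\|_\infty^2\lesssim\|h\|_\infty\|h\|_{C^{2|\beta|}}$ to $h=\Psi(\cdot,y)$. We get $|\partial_x^\beta\Psi(x,y)|\lesssim\rho^{-\eps}(1+d(x,y))^{-L}$ for every $L$. Since $w'(y)\lesssim V'(y,1)$, this proves \eqref{keyest}.
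\end{proof}

Let $W=\bigcup_{\alpha\in R}\alpha^\perp$ be the union of the walls, and let $\delta(x)=\dist(x,W)$. Then $|\delta(x)-\delta(y)|\le d(x,y)$, and $\rho=\delta$ when $R'=\emptyset$.

Consider a ball $B$ of radius $r=2^{-J}$, $J\in\Z$, on which $\delta\ge r$. Let $\chi\in C_c^\infty(B)$ be a translate and dilate of a fixed function, with $0\le\chi\le1$ and $\chi=1$ on $\frac12B$. For $j\ge J$ set
$$E_j[m,u]=\T^0_{m,j}(\chi u)-\chi\,\T_{m,j}u.$$
We write $\Delta_hu=u(\cdot+h)-u$.

\begin{lemma}\label{local}
For $m\in\Sc$, $\lambda>0$ and an integer $\kappa\ge0$,
$$\|\Delta_h^\kappa E_j[m,u]\|_{L^p(dx)}^p\le C\min(1,2^j|h|)^{\kappa p}\,(2^jr)^{-\eps p}\int_B(\M_{j,\lambda}u)^p\,dx,$$
where $C$ is independent of $B$, $j\ge J$, $h$ and $u$.
\end{lemma}

\begin{proof}
By dilation we may take $j=0$ and $r\ge1$. Write
$$E_0[m,u]=[\T^0_m,\chi]u+\chi(\T^0_m-\T_m)u.$$
The commutator has the kernel $K_m^0(x,y)(\chi(y)-\chi(x))$. This kernel vanishes unless $|x-y|\ge\dist(x,B)$, and its $x$-derivatives of all orders are $O(r^{-1}(1+|x-y|)^{-L})$. For the second term use Lemma \ref{key} with $R'=\emptyset$, noting that $(1+\delta(y))^{-1}\le r^{-1}(1+d(x,y))$ for $x\in B$. For all $\beta$ and $L$ we get
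$$|\partial^\beta E_0[m,u](x)|\lesssim r^{-\eps}(1+\dist(x,B))^{-L}\M_{0,\lambda}u(x).$$
The ball $B$ contains a unit ball whose center is within $\dist(x,B)+1$ of $x$. Hence, by \eqref{slow} and for large $L$,
$$|\partial^\beta E_0[m,u](x)|^p\lesssim r^{-\eps p}\int_B\M_{0,\lambda}u(y)^p(1+|x-y|)^{-n-1}dy.$$
For $|h|\le1$ the mean value theorem gives the same bound for $|h|^{-\kappa p}|\Delta_h^\kappa E_0[m,u](x)|^p$, and we integrate in $x$. For $|h|>1$ we use the case $\kappa=0$.
\end{proof}

Lemma \ref{local} holds for each $R'$ in place of $R$ with the same $\eps$, because $\NN'\le\NN$.

\section{An estimate with an error term at the walls}\label{secwalls}

In this section $R\neq\emptyset$. There is $C_0$ such that, for each $\lambda>0$,
\begin{equation}\label{porous}
\int_{2^j\delta\le1}(\M_{j,\lambda}u)^p\,d\mu\lesssim\int_{1<2^j\delta\le C_0}(\M_{j,\lambda}u)^p\,d\mu.
\end{equation}
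To see this, take $j=0$ and fix $v$ with $\delta(v)=3$. If $\delta(x)\le1$, choose $\sigma\in\G$ such that $x$ and $\sigma v$ lie in one closed chamber. Then $\delta(x+\sigma v)\ge3$, so $B(x+\sigma v,1)\subset\{1<\delta\le C_0\}$ with $C_0=|v|+2$. By \eqref{slow}, the integrand at $x$ is bounded by a constant times its $\mu$-average over this ball. Fubini's theorem and \eqref{volume} give \eqref{porous}.

Define
$$\mathcal Nf(x)=\sup_jf_j^*(x)+\sum_{j:\,2^j\delta(x)\le1}f_j^*(x).$$
The sets $\{1<2^j\delta\le C_0\}$ have bounded overlap. So \eqref{porous} and Proposition \ref{propHp} imply
\begin{equation}\label{Nf}
\|\mathcal Nf\|_{L^p(\mu)}\lesssim\|f\|_{H^p_\LL}.
\end{equation}

\begin{proposition}\label{garding}
Assume \eqref{I0}. There are $A,C>1$ such that, for $f\in\Sc_0$,
$$\|f\|_{H^p_\LL}^p\le C\|\T_\theta f\|^p_{L^p(\mu)}+C\int\mathcal Ef\,d\mu,\qquad\text{where}\quad\mathcal Ef(x)=\sum_{j:\,1<2^j\delta(x)\le A}f_j^{**}(x)^p.$$
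\end{proposition}

\begin{proof}
Let $F=\T_\theta f$, so that $F_j=\T_{\theta\psi,j}f_j$. Take a Whitney family of balls $B$ of dyadic radii $r=2^{-J}$, with bounded overlap, such that $r\le\delta\le Cr$ on $B$ and the balls $\frac12B$ cover $\R^n\setminus W$. Fix one of them and put
$$b_j=\T^0_{\psi,j}(\chi f_j),\qquad g=\sum_{j\ge J}b_j.$$
The sum is finite, so $g\in\Sc_0^0$. By the definition of $E_j$,
\begin{align}
\T^0_\theta g&=\chi F-\chi\sum_{j<J}F_j+\sum_{j\ge J}E_j[\theta\psi,f_j],\label{id1}\\
\T^0_{\varphi,l}\,g&=\chi f_l+\sum_{|j-l|\le2}E_j[\varphi(2^{j-l}\cdot)\psi,f_j]\qquad(l\ge J+2).\label{id2}
\end{align}
Let $Q_B=\sum_{j\in\Z}(1+2^jr)^{-\eps p}\int_B(f_j^{**})^p\,dx$. By Lemma \ref{local}, the $p$th powers of the $L^p(dx)$ quasi-norms of all the terms $E_j$ above add up to $O(Q_B)$. By \eqref{basic}, the same is true of the terms $\chi f_j$ and $\chi F_j$ with $j<J+2$. Using \eqref{id2}, \eqref{I0} and \eqref{id1} in turn, we obtain
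$$\int_{\frac12B}\Big(\sum_l|f_l|^2\Big)^{p/2}dx\lesssim\|g\|^p_{H^p(\R^n)}+Q_B\lesssim\|\T^0_\theta g\|^p_{L^p(dx)}+Q_B\lesssim\int_B|F|^pdx+Q_B.$$
On each $B$ the weight $w$ is comparable to a constant. Multiplying by that constant and summing over $B$ gives
$$\|f\|^p_{H^p_\LL}\lesssim\|F\|^p_{L^p(\mu)}+\int\sum_j(1+2^j\delta)^{-\eps p}(f_j^{**})^p\,d\mu.$$
If $A\ge C_0$, the terms with $2^j\delta\le1$ contribute $O(\int\mathcal Ef\,d\mu)$, by \eqref{porous}. The terms with $2^j\delta>A$ contribute $O(A^{-\eps p}\|f\|^p_{H^p_\LL})$. This quantity is finite, and for large $A$ it is absorbed by the left side.
\end{proof}

\section{Compactness and a uniqueness principle}\label{secuniq}

Translation by a vector orthogonal to $R'$ preserves $\mu'$ and commutes with the operators $\T'_m$. In the next lemma the limit $U$ is paired with test functions by means of $\mu'$. Distributions may be vector valued.

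\begin{lemma}\label{compact}
Let $x_\nu\in\R^n$ and $U^\nu\in\Sc'$ satisfy, for some $C$ and $L$,
\begin{equation}\label{growth}
|\T_{\Phi,j}U^\nu(y)|\le C2^{jL}(1+d(y,x_\nu))^L\qquad(j\ge0,\ y\in\R^n).
\end{equation}
After passing to a subsequence, there are a parabolic subsystem $R'$, points $z_\nu\perp R'$ with $\sup_\nu|z_\nu-x_\nu|<\infty$ and $\rho(z_\nu)\to\infty$, and $U\in\Sc'$ such that:
\begin{itemize}
\item[(a)] $(\T_mU^\nu)(\cdot+z_\nu)\to\T'_mU$ in $C^\infty_{\rm loc}$ for every $m\in C_c^\infty(\R^n)$;
\item[(b)] $w''(z_\nu)^{-1}\langle U^\nu,g(\cdot-z_\nu)\rangle\to\langle U,g\rangle$ for every $g\in C_c^\infty(\R^n)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that each sequence $|\langle\alpha,x_\nu\rangle|$ either is bounded or tends to infinity. The roots of the first kind form a parabolic subsystem $R'$. Let $z_\nu$ be the orthogonal projection of $x_\nu$ onto $(R')^\perp$, and put $c_\nu=w''(z_\nu)$. Then $z_\nu-x_\nu$ is bounded, $\rho(z_\nu)\to\infty$, and $V(z_\nu,1)\sim c_\nu$ for large $\nu$. Moreover, $w''(y+z_\nu)/c_\nu$ tends to $1$ locally uniformly and is $O((1+|y|)^\NN)$.

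We claim the following. Let $v^\nu$ be continuous, $|v^\nu|\le C(1+d(\cdot,z_\nu))^L$, and $v^\nu(\cdot+z_\nu)\to v$ locally uniformly. Then
\begin{equation}\label{claim}
(\T_mv^\nu)(\cdot+z_\nu)\to\T'_mv\quad\text{in }C^\infty_{\rm loc}\qquad(m\in\Sc).
\end{equation}
By \eqref{basic} the sequence is precompact in $C^\infty_{\rm loc}$, so we need only identify its limit points. Let $g\in C_c^\infty$ and $g^\nu=g(\cdot-z_\nu)$. Lemma \ref{key} gives
$$|\T_{\check m}g^\nu-\T'_{\check m}g^\nu|\lesssim\rho(z_\nu)^{-\eps}(1+d(\cdot,z_\nu))^{-L-\NN-1}.$$
Therefore
$$\frac1{c_\nu}\int(\T_mv^\nu)g^\nu d\mu=\frac1{c_\nu}\int v^\nu\,\T'_{\check m}g^\nu d\mu+o(1)\longrightarrow\int v\,\T'_{\check m}g\,d\mu'$$
by dominated convergence. This proves \eqref{claim}.

Now let $v_0^\nu=\T_\Phi U^\nu$, and $v_j^\nu=\T_{\varphi,j}U^\nu$ for $j\ge1$. Since $v_j^\nu=\T_{\Phi,j+1}v_j^\nu$, we may use \eqref{growth}, \eqref{basic} and a diagonal argument to arrange that $v_j^\nu(\cdot+z_\nu)\to v_j$ in $C^\infty_{\rm loc}$ for every $j$. Clearly $|v_j(y)|\lesssim2^{jL}(1+|y|)^L$. For $j\ge1$ we have $v_j^\nu=\T_{\psi,j}v_j^\nu$, and so $v_j=\T'_{\psi,j}v_j$ by \eqref{claim}. Take an integer $q$ with $2q\ge L+1$ and put $a=|\xi|^{-2q}\psi$. Then
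$$\int v_j^\nu g^\nu d\mu=2^{-2jq}\int(\T_{a,j}v_j^\nu)\,(-\LL)^qg^\nu\,d\mu=O(2^{-j}c_\nu).$$
Here we used that $\LL^qg^\nu$ is supported in the orbit of $\supp g^\nu$ and is bounded uniformly in $\nu$, because $\|D_vh\|_{C^l}\lesssim|v|\|h\|_{C^{l+1}}$. The same identity for $R'$, $v_j$ and $g\in\Sc$ shows that $U=\sum_{j\ge0}v_j$ converges in $\Sc'$. Passing to the limit term by term gives (b). Statement (a) follows from \eqref{claim}, as only finitely many $j$ contribute.
\end{proof}

If $\theta$ satisfies \eqref{rank}, let $\Pi=I-|\theta|^{-2}\theta\theta^*$. The kernel of the matrix $\Pi(\xi)$ is $\C\theta(\xi)$.

\begin{proposition}\label{unique}
Assume \eqref{rank}. Let $U$ be a vector valued tempered distribution supported in $W$, such that $\T_{m\Pi}U=0$ for all $m\in C_c^\infty(\R^n\setminus\{0\})$. Then $U=0$.
\end{proposition}

\begin{proof}
Suppose that $U\ne0$. We first blow up to a solution supported in a subspace.

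Let $\Sigma=\bigcup_{\sigma\in\G}\sigma(\supp U)$. Choose $a\in\Sigma$ for which the nonempty set $R_a=\{\alpha\in R:\langle\alpha,a\rangle=0\}$ has the fewest elements, and let $X=R_a^\perp$. Choose $r>0$ so small that $\overline{B(a,r)}$ misses $\alpha^\perp$ for all $\alpha\notin R_a$, and that the balls $B(\sigma a,r)$ are pairwise equal or disjoint. By minimality, $\Sigma\cap B(a,r)\subset X$. Put $O=\bigcup_\sigma B(\sigma a,r)$ and $b(y)=\dist(y,\R^n\setminus O)$.

By \eqref{kernel} there is $L$ such that $|\T_{\Phi,j}U(y)|\lesssim2^{jL}(1+|y|)^L$ for $j\ge0$. Set
$$\omega_j(y)=|\T_{\Phi,j}U(y)|\,(b(y)+2^{-j})^L(1+|y|)^{-L},\qquad c_j=\sup_y\omega_j(y).$$
Then $\omega_j(y)\lesssim(1+2^jb(y))^L\lesssim2^{jL}$. The sequence $c_j$ is unbounded. Otherwise $U$ would be given in $O$ by a locally bounded function supported in a null set, whereas $O$ meets $\supp U$.

Let $j_\nu\ge0$ maximize $c_j(1+2^{j-\nu})^{-L-1}$. Then
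$$c_{j_\nu}\to\infty,\qquad j_\nu\to\infty,\qquad c_{j_\nu+l}\le2^{l(L+1)}c_{j_\nu}\quad(l\ge0).$$
Choose $y_\nu$ with $\omega_{j_\nu}(y_\nu)\ge c_{j_\nu}/2$. Then $2^{j_\nu}b(y_\nu)\to\infty$. Passing to a subsequence and replacing $a$ by a point of its orbit, we may assume that $y_\nu\in B(a,r)$. Put
$$x_\nu=2^{j_\nu}y_\nu,\qquad Z^\nu=U(2^{-j_\nu}\cdot)\big/|\T_{\Phi,j_\nu}U(y_\nu)|.$$
We have $|\T_\Phi Z^\nu(x_\nu)|=1$. Since $b$ and $|\cdot|$ are $1$-Lipschitz with respect to $d$,
$$|\T_{\Phi,l}Z^\nu(y)|\le2\cdot2^{l(2L+1)}(1+d(y,x_\nu))^{2L}\qquad(l\ge0).$$
Lemma \ref{compact} provides $R'$, $z_\nu$ and a limit $Z$. By part (a), $Z\ne0$ and $\Pi\,\F'Z=0$ on $\R^n\setminus\{0\}$.

In the ball $B(x_\nu,2^{j_\nu}b(y_\nu))$, whose radius tends to infinity, $Z^\nu$ is supported in $X$. As $Z\ne0$, part (b) shows that $\dist(x_\nu,X)$ is bounded. Hence $R_a\subset R'$. For $\alpha\notin R_a$ we have $|\langle\alpha,x_\nu\rangle|\gtrsim2^{j_\nu}$, so in fact $R'=R_a$. Thus $z_\nu\in X$, and (b) gives $\supp Z\subset X$.

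Write $x=(x',x'')\in X\oplus X^\perp$. A tempered distribution supported in $X$ is a finite sum of terms $a_\beta(x')\otimes\partial^\beta\delta_0(x'')$, where $a_\beta\in\Sc'(X)$ and $\delta_0$ is the Dirac mass. (The $a_\beta$ are constants if $X=\{0\}$.) The transform $\F'$ is the tensor product of the Fourier transform on $X$ and a Dunkl transform on $X^\perp$. The derivatives $\partial^\beta_{x''}\mathbf E'(x'',-i\xi'')|_{x''=0}$ are entire and homogeneous in $\xi''$, so they are polynomials. Therefore
$$\F'Z=\sum_{|\gamma|\le\kappa}b_\gamma(\xi')\,(\xi'')^\gamma,$$
where the $b_\gamma\in\Sc'(X)$ are vector valued and some $b_\gamma$ with $|\gamma|=\kappa$ is nonzero.

Let $\zeta\in C_c^\infty(X)$ and $\eta\in C_c^\infty(X^\perp\setminus\{0\})$. Test the equation $\Pi\,\F'Z=0$ against $\zeta(\xi')\eta(\xi''/s)$. By the homogeneity of $\Pi$ and $w'$,
$$\sum_{|\gamma|\le\kappa}s^{|\gamma|}\int_{X^\perp}\big\langle\Pi(\cdot/s,\xi'')\,b_\gamma,\zeta\big\rangle\,(\xi'')^\gamma\eta(\xi'')w'(\xi'')\,d\xi''=0.$$
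Divide by $s^\kappa$ and let $s\to\infty$. As $\eta$ is arbitrary, the polynomial $Q(\xi'')=\sum_{|\gamma|=\kappa}\langle b_\gamma,\zeta\rangle(\xi'')^\gamma$ satisfies $Q(\xi'')\in\C\theta(0,\xi'')$ for all $\xi''\ne0$. But also $Q(\xi'')=(-1)^\kappa Q(-\xi'')\in\C\theta(0,-\xi'')$. By \eqref{rank}, $Q=0$ for every $\zeta$. This contradicts the choice of $\kappa$.
\end{proof}

The next lemma allows us to use Proposition \ref{unique} whenever \eqref{I0} holds. For $p=1$ it is Janson's result \cite{Janson}.

\begin{lemma}\label{janson}
If \eqref{I0} holds for some $p\in(0,1]$, then $\theta$ satisfies \eqref{rank}.
\end{lemma}

\begin{proof}
By a rotation it suffices to consider $\xi=\mathbf e_1$. Let $\widehat h\in C_c^\infty(\R\setminus\{0\})$ and $0\ne\widehat\eta\in C_c^\infty(\R^{n-1})$, and put $g_s(x_1,y)=h(x_1)\eta(sy)$. If $m$ is smooth away from $0$, then $(\T^0_mg_s)(x_1,y/s)$ tends in $\Sc$ to $(\T^0_{m(\cdot,0)}h)(x_1)\eta(y)$ as $s\to0$. Thus \eqref{I0} implies
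$$\|h\|_{H^p(\R)}\lesssim\|\theta(\mathbf e_1)h_++\theta(-\mathbf e_1)h_-\|_{L^p(\R)},$$
where $h_\pm$ are the parts of $h$ with positive and negative frequencies. In particular $\theta(\pm\mathbf e_1)\ne0$.

Suppose that $\theta(-\mathbf e_1)=c\,\theta(\mathbf e_1)$. Applying the inequality to $h_++c^{-1}h_-$ and using Proposition \ref{propHp}(c), we get $\|h\|_{H^p(\R)}\lesssim\|h\|_{L^p(\R)}$. Let $(c_l)$ be the Fourier coefficients of a nonzero smooth $2\pi$-periodic function which vanishes near $0$. Let $\widehat\zeta\in C_c^\infty(\R)$ and $\int\zeta=1$. The functions $h^s(x)=\sum_lc_l\,s\,\zeta(s(x-l))$ have Fourier transforms in $C_c^\infty(\R\setminus\{0\})$, so
$$\|h^s\|_{H^p(\R)}\lesssim\|h^s\|_{L^p(\R)}\lesssim s^{1-1/p}.$$
As $s\to\infty$ they converge in $\Sc'$ to a nonzero finite discrete measure. For $p<1$ this is impossible. For $p=1$, Fatou's lemma would put that measure in $H^1(\R)\subset L^1(\R)$, which is also impossible.
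\end{proof}

\section{Proof of Theorem \ref{main}}

For the equivalence of \eqref{I0} and \eqref{Ik} we may assume that $R\neq\emptyset$.

\begin{proof}[Proof that \eqref{Ik} implies \eqref{I0}]
Let $g\in\Sc_0^0$, and take $m\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ on $\supp\widehat g$. For $\delta(z)\ge1$ put $g^z=g(\cdot-z)$ and $f=\T_mg^z\in\Sc_0$. Let $a$ be either $\theta$ or one of the finitely many functions $\varphi(2^{-j}\cdot)$ with $am\ne0$. Lemma \ref{key} with $R'=\emptyset$ gives
$$|\T_af(x)-\T^0_ag^z(x)|=|(\T_{am}-\T^0_{am})g^z(x)|\lesssim\delta(z)^{-\eps}(1+d(x,z))^{-L}$$
for every $L$. The $\mu$-integral of the $p$th power of this difference is $O(\delta(z)^{-\eps p}w(z))$. Divide the $p$th power of \eqref{Ik} by $w(z)$ and let $\delta(z)\to\infty$. Since $w(x+z)/w(z)$ tends to $1$ and is $O((1+|x|)^\NN)$, we obtain \eqref{I0} for $g$.
\end{proof}

\begin{proof}[Proof that \eqref{I0} implies \eqref{Ik}]
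By Lemma \ref{janson}, $\theta$ satisfies \eqref{rank}. Suppose that \eqref{Ik} fails. Then there are $f^\nu\in\Sc_0$ such that, with $F^\nu=\T_\theta f^\nu$,
$$\|f^\nu\|_{H^p_\LL}=1,\qquad\|F^\nu\|^p_{L^p(\mu)}\le1/\nu.$$
By Proposition \ref{garding}, $\int\mathcal Ef^\nu d\mu\ge c>0$ for large $\nu$.

\smallskip
\emph{Step 1. Choice of a point and a scale.} For $x\notin W$ and $\ell=1,2,\dots$ let
$$\Gamma_\ell(x)=\{y:\ d(x,y)\le\ell\delta(x),\ \delta(y)\ge\delta(x)/\ell\},\qquad I_\ell h(x)=\delta(x)^{-n}\int_{\Gamma_\ell(x)}h(y)\,dy.$$
On $\Gamma_\ell(x)$ we have $\delta\sim\delta(x)$ and $w\sim w(x)$, with constants depending on $\ell$. By Fubini's theorem, $\int I_\ell h\,d\mu\le C_\ell\int h\,d\mu$ for $h\ge0$. By \eqref{Nf}, the functions
$$\Lambda^\nu=(\mathcal Nf^\nu)^p+\sum_\ell2^{-\ell}C_\ell^{-1}I_\ell\big((\mathcal Nf^\nu)^p+\nu|F^\nu|^p\big)$$
are bounded in $L^1(\mu)$. So there are $x_\nu\notin W$ with $\mathcal Ef^\nu(x_\nu)>0$ and $\Lambda^\nu(x_\nu)\le C\mathcal Ef^\nu(x_\nu)$.

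From now on we use only this pointwise inequality. It is preserved by dyadic dilations and by multiplication of $f^\nu$ by a constant. The sum $\mathcal Ef^\nu(x_\nu)$ has a bounded number of terms. We may therefore assume that its largest term has the index $j=0$ and equals $1$. Then $1<\delta(x_\nu)\le A$ and
\begin{equation}\label{normal}
(f_0^\nu)^{**}(x_\nu)=1,\quad\ \mathcal Nf^\nu(x_\nu)\le C,\quad\ \int_{\Gamma_\ell(x_\nu)}\big((\mathcal Nf^\nu)^p+\nu|F^\nu|^p\big)dy\le C'_\ell.
\end{equation}
Choose $y_\nu$ with $|f_0^\nu(y_\nu)|\ge\frac12(1+d(x_\nu,y_\nu))^{M+1}$. Since $(f_0^\nu)^*(x_\nu)\le C$, the distances $d(x_\nu,y_\nu)$ are bounded. The conditions \eqref{normal} depend only on the orbit of $x_\nu$, so we may assume that $|x_\nu-y_\nu|\le C$.

\smallskip
\emph{Step 2. The limit.} By \eqref{normal}, both $\sup_j(f_j^\nu)^*(x_\nu)$ and $\sum_{j\le0}(f_j^\nu)^*(x_\nu)$ are bounded. Also $(F_j^\nu)^*\lesssim(f_j^\nu)^*$. Hence the pairs $(f^\nu,F^\nu)$ satisfy \eqref{growth} with $L=M$. Let $R'$, $z_\nu$ and the limit $(u,U)$ be given by Lemma \ref{compact}. We denote translation by a tilde, as in $\tilde F^\nu=F^\nu(\cdot+z_\nu)$, and put $u_j=\T'_{\varphi,j}u$ and $U_j=\T'_{\varphi,j}U$. By part (a) of that lemma, $\tilde f_j^\nu\to u_j$ and $\tilde F_j^\nu\to U_j$ in $C^\infty_{\rm loc}$, and
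\begin{equation}\label{ujgrowth}
U_j=\T'_{\theta\psi,j}u_j,\qquad|u_j(y)|\lesssim2^{jM}(1+|y|)^M\qquad(j\ge0).
\end{equation}
Likewise $\T'_{m\Pi}U=0$ for $m\in C_c^\infty(\R^n\setminus\{0\})$, and $\T'_{\varphi|\theta|^{-2}\theta^*}U=u_0$. Since $|f_0^\nu(y_\nu)|\ge1/2$, we have $u_0\ne0$. Thus $U\ne0$.

We shall show that $U$ vanishes on $\Omega=\R^n\setminus W'$. This contradicts Proposition \ref{unique} for $R'$.

Let $K\subset\Omega$ be compact. For large $\nu$ we have $\delta(y+z_\nu)=\delta'(y)$ on $K$. So $K+z_\nu\subset\Gamma_\ell(x_\nu)$ for some $\ell$ depending only on $K$, and \eqref{normal} gives
\begin{equation}\label{onK}
\int_K|\tilde F^\nu|^pdy\to0,\qquad\sup_j\int_{K+z_\nu}\big((f_j^\nu)^*\big)^pdy\le C_K.
\end{equation}
When $p<1$, convergence in $L^p$ does not imply convergence of distributions. Steps 3--5 deal with this difficulty.

\smallskip
\emph{Step 3. A Euclidean Cauchy sequence.} Fix a ball $B$ of radius $r=2^{-J}\le1$ on which $\delta'\ge r$, and its cutoff $\chi$. The corresponding balls $\frac12B$ cover $\Omega$. Constants may now depend on $B$. For $j\ge J$ put
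\begin{align*}
b_j^\nu&=\T^0_{\psi,j}(\chi\tilde f_j^\nu),&e_j^\nu&=\T^0_\theta b_j^\nu-\chi\tilde F_j^\nu,\\
b_j&=\T^0_{\psi,j}(\chi u_j),&e_j&=\T^0_\theta b_j-\chi U_j=E'_j[\theta\psi,u_j].
\end{align*}
For fixed $j$ we have $b_j^\nu\to b_j$ and $e_j^\nu\to e_j$ in $\Sc$. Lemma \ref{local} for the ball $B+z_\nu$, together with \eqref{onK}, gives $\|e_j^\nu\|_{L^p(dx)}\lesssim2^{-j\eps}$ uniformly for large $\nu$.

Let $g^\nu=\sum_{j\ge J}b_j^\nu\in\Sc_0^0$. By \eqref{id1} and \eqref{onK},
\begin{equation}\label{defY}
\T^0_\theta g^\nu\longrightarrow Y:=-\chi\,\T'_{\Phi,J-1}U+\sum_{j\ge J}e_j\qquad\text{in }L^p(dx).
\end{equation}
Applying \eqref{I0} to $g^\nu-g^{\nu'}$, we see that $g^\nu$ converges in $H^p(\R^n)$ to some $g$. Applying it to $\Delta_h^\kappa g^\nu$, we get
\begin{equation}\label{diff}
\|\Delta_h^\kappa g\|_{H^p(\R^n)}\lesssim\|\Delta_h^\kappa Y\|_{L^p(dx)}.
\end{equation}
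For every $l$ we also have
\begin{equation}\label{pieces}
\T^0_{\varphi,l}\,g=\sum_{j\ge J,\ |j-l|\le2}\T^0_{\varphi,l}\,b_j.
\end{equation}
Hence \eqref{id2} holds for this $g$, with $u_j$ and $E'_j$ in place of $f_j$ and $E_j$.

\smallskip
\emph{Step 4. Regularity in $\Omega$.} We claim that, for every $s\ge0$,
\begin{equation}\label{Hs}
\int_K|u_j|^pdy\le C_{K,s}2^{-jsp}\qquad\text{for all $j\ge0$ and all compact }K\subset\Omega.
\end{equation}
For $s=0$ this follows from \eqref{onK}. Assume it for some $s$; we prove it for $s+\eps$.

The set $K=\{y:d'(y,B)\le r/2\}$ is compact in $\Omega$. Take $\lambda$ large, depending on $s$. By \eqref{peetre} and \eqref{volume} for $R'$, and by \eqref{ujgrowth} outside $K$, we have for $x\in B$
\begin{equation}\label{locpeetre}
\M'_{j,\lambda}u_j(x)^p\lesssim2^{jn}\int_K|u_j(y)|^p(1+2^jd'(x,y))^{-\lambda p}dy+2^{-jsp}.
\end{equation}
Thus $\int_B(\M'_{j,\lambda}u_j)^pdx\lesssim2^{-jsp}$. Fix an integer $\kappa>s+\eps$. The first term of $Y$ lies in $C_c^\infty$, so Lemma \ref{local} gives, for $|h|\le1$,
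$$\|\Delta_h^\kappa Y\|^p_{L^p(dx)}\lesssim|h|^{\kappa p}+\sum_{j\ge J}\min(1,2^j|h|)^{\kappa p}2^{-j(s+\eps)p}\lesssim|h|^{(s+\eps)p}.$$
The functions $e^{i\xi_q}-1$, $1\le q\le n$, have no common zero on $\supp\psi$. Hence $\psi=\sum_qa_q(\xi)(e^{i\xi_q}-1)^\kappa$ with $a_q\in C_c^\infty$. By the classical cases of \eqref{basic} and Proposition \ref{propHp}(a), and by \eqref{diff},
$$\|\T^0_{\varphi,l}\,g\|^p_{L^p(dx)}\lesssim\sum_{q=1}^n\|\Delta^\kappa_{2^{-l}\mathbf e_q}g\|^p_{H^p(\R^n)}\lesssim2^{-l(s+\eps)p}\qquad(l\ge0).$$
By Lemma \ref{local}, the error terms in \eqref{id2} obey the same bound. Therefore $\|\chi u_l\|^p_{L^p(dx)}\lesssim2^{-l(s+\eps)p}$ for $l\ge J+2$. As $B$ is arbitrary, \eqref{Hs} holds for $s+\eps$. The claim follows.

\smallskip
\emph{Step 5. Conclusion.} By \eqref{Hs}, \eqref{locpeetre} and \eqref{basic},
$$\sup_B(|u_j|+|U_j|)\lesssim2^{-j}.$$
So in $B$ the distribution $U$ is the sum of the uniformly convergent series $\T'_{\Phi,J-1}U+\sum_{j\ge J}U_j$.

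Each $b_j$ has at most five nonzero classical dyadic pieces, and they are $O(2^{-j}(1+\dist(x,B))^{-L})$ for every $L$. Hence $\sum_{j\ge J}b_j$ converges in $H^p(\R^n)$. By \eqref{pieces} its sum is $g$. By \eqref{defY} and Proposition \ref{propHp}(c),
$$\Big\|Y-\sum_{j=J}^l\T^0_\theta b_j\Big\|_{L^p(dx)}=\lim_\nu\Big\|\T^0_\theta\Big(g^\nu-\sum_{j=J}^lb_j\Big)\Big\|_{L^p(dx)}\lesssim\Big\|g-\sum_{j=J}^lb_j\Big\|_{H^p(\R^n)},$$
which tends to $0$ as $l\to\infty$. Thus $Y=\sum_{j\ge J}(\chi U_j+e_j)$ in $L^p(dx)$. Comparison with the definition of $Y$ gives
$$\chi\Big(\T'_{\Phi,J-1}U+\sum_{j\ge J}U_j\Big)=0\quad\text{a.e.}$$
So $U$ vanishes on $\frac12B$, and hence on $\Omega$. This is the required contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{char}]
Let $f\in H^p_\LL$. By Proposition \ref{propHp}(b) and (c), $P_tf\in L^2(\mu)$ and
$$\|P_t\T_\theta f\|_{L^p(\mu)}\lesssim\|P_tf\|_{H^p_\LL}\lesssim\|f\|_{H^p_\LL}$$
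uniformly in $t$.

Conversely, let $f\in\mathcal A$, put $v_t=P_t\T_\theta f$, and suppose that $c_f=\sup_t\|v_t\|_{L^p(\mu)}<\infty$. We first show that
\begin{equation}\label{besov}
\sup_j\|f_j^*\|_{L^p(\mu)}<\infty,
\end{equation}
by a well-known device (cf. \cite{FS,ST}). For all $s>0$,
$$v_s=\T_{a(s\cdot)}v_{s/2}+\T_{b(s\cdot)}v_{2s},\qquad a=\frac{\sinh|\xi|}{\sinh(3|\xi|/2)},\quad b=\frac{\sinh(|\xi|/2)}{\sinh(3|\xi|/2)},$$
and $a,b\in\Sc$. Choose $L>\NN/p$, depending on $f$, such that $\|v_s\|_\infty\le C(1+s^{-L})$. For $s,t\in2^\Z$ put
$$\omega_s(x,y)=\min\Big(\frac st,\frac ts\Big)^L\Big(1+\frac{d(x,y)}{s+t}\Big)^{-M},\qquad N_t(x)=\sup_{s\in2^\Z,\,y}\omega_s(x,y)|v_s(y)|.$$
Then $N_t(x)$ is finite. The identity above and \eqref{kernel} give
$$N_t(x)\lesssim\sum_{s\in2^\Z}\int\omega_s(x,y)|v_s(y)|\frac{d\mu(y)}{V(y,s)}\le N_t(x)^{1-p}\sum_{s\in2^\Z}\int\omega_s(x,y)^p|v_s(y)|^p\frac{d\mu(y)}{V(y,s)}.$$
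Divide by $N_t(x)^{1-p}$ and integrate in $x$. By \eqref{volume},
$$\|N_t\|^p_{L^p(\mu)}\lesssim c_f^p\sum_{s\in2^\Z}\min(s/t,t/s)^{Lp}(1+t/s)^\NN\le C_Lc_f^p.$$
Since $f_j=\T_{m,j}v_{2^{-j}}$ with $m=\varphi e^{|\xi|}|\theta|^{-2}\theta^*$, we have $f_j^*\lesssim N_{2^{-j}}$. This proves \eqref{besov}.

For $0<s<1$ let $f^{(s)}=(P_s-P_{1/s})f$. By \eqref{basic}, its dyadic pieces are bounded by $C_s2^{-|j|}f_j^*$. Hence $f^{(s)}\in H^p_\LL$ by \eqref{besov}, and $f^{(s)}\in L^2(\mu)$ by Proposition \ref{propHp}(b). Now \eqref{Ik} gives
$$\|f^{(s)}\|^p_{H^p_\LL}\le C^p\|v_s-v_{1/s}\|^p_{L^p(\mu)}\le2C^pc_f^p,$$
with $C$ independent of $f$. As $s\to0$, the dyadic pieces of $f^{(s)}$ converge pointwise to those of $f$. Fatou's lemma completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thmrank}, \ref{thmriesz} and \ref{thmbessel}}

\begin{proof}[Proof of Theorem \ref{thmrank}]
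Uchiyama proved that under \eqref{rank} there is $p_0=p_0(\theta)<1$ such that \eqref{I0} holds for $p_0<p\le1$; see \cite{U1} for $p=1$ and \cite{U2} for $p<1$. So (i) implies (iv) by Theorem \ref{main}.

Statement (iv) implies (ii), since $P_t$ is a contraction on $L^1(\mu)$ and $\T_\theta$ is bounded on $H^1_\LL\subset L^1(\mu)$. Clearly (ii) implies (iii). Finally, (iii) implies (i) by Theorem \ref{main} and Lemma \ref{janson}.

If one entry of $\theta$ is $1$, then $\{f\in L^1(\mu):\T_\theta f\in L^1(\mu)\}$ is a Banach space with the norm $\|\T_\theta f\|_{L^1(\mu)}$, and $H^1_\LL$ embeds continuously in it. If the two spaces are equal as sets, the open mapping theorem gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmriesz}]
By Theorem \ref{main} and Proposition \ref{propHp}(c), we need only \eqref{I0} for $\theta=((i\xi/|\xi|)^\beta)_{|\beta|\le\ell}$. This is classical \cite{SW,FS}, and we recall the reason.

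For $g\in\Sc_0^0$ let $v$ be the classical Poisson integral of $(-\Delta)^{-\ell/2}g$, and let $G=|\nabla_{t,x}^\ell v|$. Then $G$ is continuous on the closed half-space and vanishes at infinity. It dominates the Poisson integral of $g$, and $G(0,\cdot)\sim|\T^0_\theta g|$. Take $\frac{n-1}{n-1+\ell}<q<p$. By the theorem of Calder\'on and Zygmund \cite{CZ}, $G^q$ is subharmonic. It is therefore majorized by the Poisson integral of $G(0,\cdot)^q$. The maximal theorem in $L^{p/q}$ gives \eqref{I0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbessel}]
We use even extension, as in \cite{Dz}. Take $\G=\Z_2^n$ with the multiplicities $k_j$, and let $f^e$ be the $\G$-invariant extension of $f$. Then $(e^{t\mathbb L}f)^e=e^{t\LL}f^e$. Hence $(\mathbb P_tf)^e=P_tf^e$ and $|(R_j\mathbb P_tf)^e|=|P_t\mathcal R_jf^e|$. Since $|x-\sigma y|\ge|x-y|$ for $x,y\in(0,\infty)^n$ and $\sigma\in\G$, the square functions of $f$ and $f^e$ are comparable on $(0,\infty)^n$. It remains to apply Theorem \ref{thmriesz} with $\ell=1$ to $f^e$.
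\end{proof}

\section{Appendix}

We use the following estimate of the kernel $\mathbf h_1$ of $e^{\LL}$, proved in \cite[Theorem 4.1]{ADH}:
\begin{equation}\label{heat}
|\partial_y^\gamma\mathbf h_1(x,y)|\le C_\gamma V(y,1)^{-1}e^{-c_\gamma d(x,y)^2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{propkernel}]
(a) We use exponential weights, in the manner of Davies and Gaffney. Let $\eta$ be a smooth, real, $\G$-invariant function, bounded with all its derivatives. Let $u_s=e^{sD_v}g$ with $g\in\Sc$. Since $D_v(e^\eta u)=e^\eta(D_vu+u\,\partial_v\eta)$ and $D_v$ is skew-symmetric,
$$\frac d{ds}\|e^\eta u_s\|^2_{L^2(\mu)}=-2\int\partial_v\eta\,|e^\eta u_s|^2d\mu.$$
By Gronwall's inequality and radial mollification,
\begin{equation}\label{davies}
\|e^\eta e^{D_v}g\|_{L^2(\mu)}\le e^{|v|\operatorname{Lip}\eta}\|e^\eta g\|_{L^2(\mu)}
\end{equation}
for every bounded, real, $\G$-invariant Lipschitz function $\eta$. To get (a), take $\eta=\lambda\min(d(\cdot,\supp g),|v|+1)$ and let $\lambda\to\infty$.

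(b) First let $\supp m\subset B(0,2)$. Write $e^{2|\xi|^2}m(\xi)=\int b(v)e^{i\langle v,\xi\rangle}dv$ with $b\in\Sc$. Then
$$\partial_x^\beta\partial_y^\gamma K_m(x,y)=\int b(v)\big\langle e^{D_v}\partial_y^\gamma\mathbf h_1(\cdot,y),\,\partial_x^\beta\mathbf h_1(\cdot,x)\big\rangle_{L^2(\mu)}dv.$$
Use \eqref{heat} and \eqref{davies}, once with $\eta=0$ and once with $\eta=\min(d(\cdot,y),d(x,y))$. In the second case $\eta\ge d(x,y)-d(\cdot,x)$. The inner product is thus at most
$$C\,V(x,1)^{-1/2}V(y,1)^{-1/2}\min(1,e^{|v|-d(x,y)}).$$
Integration in $v$ and \eqref{volume} give \eqref{kernel}.

A general $m\in\Sc$ is a sum $\sum_{j\ge0}m^{(j)}(2^{-j}\cdot)$, where $\supp m^{(j)}\subset B(0,2)$ and every $C^l$ norm of $m^{(j)}$ decreases faster than any power of $2^{-j}$. The kernel of $\T_{m,j}$ is $2^{j\NN}K_m(2^jx,2^jy)$. So \eqref{kernel} follows by summation, and \eqref{basic} follows from \eqref{kernel}.

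(c) Apply \eqref{kernel} to $u=\T_{m,j}u$ and use the triangle inequality for $d$. This gives \eqref{peetre} for $q=1$. For $q<1$, estimate a factor $\big(|u(y)|(1+2^jd(x,y))^{-\lambda}\big)^{1-q}$ of the integrand by $\M_{j,\lambda}u(x)^{1-q}$ and divide.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propHp}]
For $f\in\mathcal A$ write $[f]=\|(\sum_j|f_j|^2)^{1/2}\|_{L^p(\mu)}$. The functions $f_j=\T_{\psi,j}f_j$ are bounded, so \eqref{peetre} applies to them. With $q=p$ it gives $\|f_j\|_\infty\lesssim2^{j\NN/p}\|f_j\|_{L^p(\mu)}$. Hence $\|f_j\|_{L^1(\mu)}\lesssim2^{j\NN(1/p-1)}\|f_j\|_{L^p(\mu)}$, which proves (b).

Let $\mathbf Mh(x)$ be the sum, over the points $\sigma x$ with $\sigma\in\G$, of the Hardy--Littlewood maximal function of $h$ with respect to $\mu$. Choose $q<p$ with $Mq>2\NN$. By \eqref{peetre} and \eqref{volume}, $(f_j^*)^q\lesssim\mathbf M(|f_j|^q)$. The operator $\mathbf M$ is bounded on $L^{p/q}(\mu;\ell^{2/q})$, by the Fefferman--Stein inequality for doubling measures \cite{GLY}. Thus $\|(\sum_j(f_j^*)^2)^{1/2}\|_{L^p(\mu)}\sim[f]$.

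Next we show that $\|Sf\|_{L^p(\mu)}\sim[f]$. Put $Q_t=t^2\LL e^{t^2\LL}$. By \eqref{basic} and \eqref{slow},
$$|Q_tf_j(y)|=|Q_t\T_{\psi,j}f_j(y)|\lesssim\min(2^jt,(2^jt)^{-1})f_j^*(x)\qquad(|x-y|<t).$$
Schur's test gives $Sf\lesssim(\sum_j(f_j^*)^2)^{1/2}$.

For the converse, let $S_jf$ be the part of \eqref{square} with $2^{-j}\le t\le2^{1-j}$. For such $t$ we have $f_j=\T_{m,j}Q_tf$, with $m$ in a bounded subset of $\Sc$. Partition $\R^n$ into cubes $I$ of diameter $2^{-j-1}$. Use \eqref{kernel}, average in $t$, and apply the Cauchy--Schwarz inequality on each cube. This yields
$$|f_j(x)|\lesssim\sum_I(1+2^jd(x,I))^{-M}\inf_IS_jf.$$
Hence $|f_j|^q\lesssim\mathbf M((S_jf)^q)$, and so $[f]\lesssim\|Sf\|_{L^p(\mu)}$.

By (b) and Fatou's lemma, the space $\{f\in\mathcal A:[f]<\infty\}$ is complete and continuously embedded in $\Sc'$. To finish the proof of (a), we show that $\Sc_0$ is dense in it. The $l$th piece of $f-\sum_{|j|\le J}f_j$ vanishes for $|l|<J$ and is always $O(f_l^*)$. So it suffices to approximate a single $f_j$. Let $\zeta\in C_c^\infty$ equal $1$ near $0$. Then $\T_{\psi,j}(\zeta(\cdot/s)f_j)\in\Sc_0$. Its difference from $f_j$ has at most five nonzero pieces. They are $O(f_j^*)$ and tend to $0$ pointwise as $s\to\infty$. Dominated convergence gives the density.

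Under the assumption of (c), the functions $m(2^j\cdot)\psi$ form a bounded subset of $\Sc$. So $|(\T_mf)_j|\lesssim f_j^*$ by \eqref{basic}, and $\T_m$ is bounded on $H^p_\LL$. Finally, by \cite[Section 4]{DHp} (see also \cite[Section 4]{DHcw}), every $f\in H^p_\LL\cap L^2(\mu)$ is an $L^2(\mu)$-convergent sum $\sum_l\lambda_la_l$ with $\sum_l|\lambda_l|^p\lesssim\|f\|^p_{H^p_\LL}$. Here each $a_l$ is supported in the orbit of a ball $B_l$, and $\|a_l\|_{L^2(\mu)}\le\mu(B_l)^{1/2-1/p}$. H\"older's inequality gives $\|f\|_{L^p(\mu)}\lesssim\|f\|_{H^p_\LL}$. Applying this to $\T_mf$ completes the proof of (c).
\end{proof}

\end{document}
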